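\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[The dHYM equation on the blowup of $\mathbb P^n$: a short proof]{A short proof of existence for the deformed Hermitian-Yang-Mills equation on the blowup of $\mathbb P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
Jacob and Sheu proved that a stability condition implies solvability of the deformed Hermitian-Yang-Mills equation, in any phase, on the blowup of $\mathbb P^n$ at a point. We give a short proof. Stability says that the derivatives of one real polynomial have matching signs at the two ends of an interval. The polynomial is then monotone on that interval, and its inverse gives a formula for the solution.
\end{abstract}

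\maketitle

\section{Introduction}

This paper reduces an existence theorem for the deformed Hermitian-Yang-Mills equation to the monotonicity of a polynomial in one variable. On a compact K\"ahler manifold $(X,\omega)$ of dimension $n$, the equation asks for a smooth form $\alpha$ in a given class $[\alpha]\in H^{1,1}(X,\mathbb R)$ such that
\begin{equation}
\label{dHYM}
\im\big(e^{-i\hat\theta}(\omega+i\alpha)^n\big)=0,
\end{equation}
with $\hat\theta$ a real constant. It comes from string theory \cite{MMMS}, and is mirror to the equation for special Lagrangian graphs \cite{LYZ}.

Collins-Jacob-Yau \cite{CJY} proposed to detect solvability through the charges of subvarieties. For $V\subseteq X$ of dimension $k$, the charge is
\begin{equation}
\label{charge}
Z(V):=-\int_V e^{-i\omega+\alpha}=-\frac{(-i)^k}{k!}\int_V(\omega+i\alpha)^k.
\end{equation}
In the supercritical phase, their conjectured criterion is that $\im(Z(V)/Z(X))$ be positive for all proper subvarieties. Versions of this criterion were established by Chen \cite{Ch} and Chu-Lee-Takahashi \cite{CLT}. Much less is known in other phases, where one of the few existence results is the following.

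\begin{theorem}[Jacob-Sheu \cite{JS}]
\label{main}
Let $X$ be the blowup of $\mathbb P^n$ at a point, $n\geq2$, with an arbitrary K\"ahler class $[\omega]$ and an arbitrary class $[\alpha]\in H^{1,1}(X,\mathbb R)$. Suppose that $Z(X)\neq0$, and that for each $k\in\{1,\dots,n-1\}$ there is a sign $\epsilon_k\in\{\pm1\}$ such that
\begin{equation}
\label{stable}
\epsilon_k\im\left(\frac{Z(V)}{Z(X)}\right)>0
\end{equation}
for every $k$-dimensional analytic subvariety $V\subset X$. Then $[\alpha]$ contains a smooth solution of \eqref{dHYM}.
\end{theorem}

Exactly as in \cite{JS}, the background form $\omega$ is any representative of $[\omega]$ with Calabi symmetry. Every K\"ahler class has such representatives. There is no restriction on the phase or on the signs $\epsilon_k$.

The proof in \cite{JS} turns \eqref{dHYM} into an exact ODE, whose solutions are graphs lying in a level set of a harmonic polynomial. Most of the work goes into showing that such a graph joins two prescribed points of the plane. This involves $n$ families of rays, a computation of angles showing that consecutive families alternate, an induction over sectors which puts both points on one component of the level set, and an argument excluding vertical tangents. The zero level is treated separately. Jacob \cite{J} later found an existence criterion on a larger family of projective bundles, using the Cauchy index and a finer study of level curves.

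Our proof needs none of this plane geometry, and has no cases. Let $E$ be the exceptional divisor and $H$ the pullback of a hyperplane, and scale so that $[\omega]=a[H]-[E]$ and $[\alpha]=p[H]-q[E]$. Set
\begin{equation}
\label{g}
\zeta:=\int_X(\omega+i\alpha)^n,\qquad g(t):=\im\frac{(1+it)^n}{\zeta}.
\end{equation}
The main observation is that, for linear subspaces of $E$ and $H$, the numbers $\im(Z(V)/Z(X))$ are the derivatives of $g$ at $q$ and at $p/a$, up to positive factors. A polynomial whose derivatives have the same signs at two points is monotone between them. So $g$ can be inverted there, and the solution is given by
\begin{equation}
\label{formula}
s(x)=g^{-1}\left(\frac{g(q)}{x^n}\right),\qquad 1\leq x\leq a,
\end{equation}
where $x$ is the momentum coordinate of $\omega$ and $s$ is the eigenvalue of $\omega^{-1}\alpha$ in the non-radial directions.

The same formula yields the second theorem of \cite{JS}, which we state for the two divisors used in its proof there. If $D$ is $E$ or $H$, then $[\alpha]|_D=t_D[\omega]|_D$ for a real number $t_D$, and the lifted angle of $D$ is $\hat\Theta_D:=(n-1)\arctan t_D$.

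\begin{theorem}[Jacob-Sheu \cite{JS}]
\label{second}
Let $X$ be as above, let $\omega$ be a K\"ahler form with Calabi symmetry, and let $[\alpha]\in H^{1,1}(X,\mathbb R)$. Then $[\alpha]$ contains a smooth solution of \eqref{dHYM} if and only if $\zeta\neq0$ and $\arg\zeta$ has a lift $\hat\Theta_X\in\mathbb R$ with
\begin{equation}
\label{lift}
|\hat\Theta_D-\hat\Theta_X|<\frac\pi2\qquad\text{for }D=E\text{ and }D=H.
\end{equation}
\end{theorem}

Several ingredients are borrowed, although we prove each of them below. The ansatz is Calabi's \cite{Ca}. The reduction to an exact ODE and the choice of test subvarieties are from \cite{JS}, and Fang-Lai \cite{FL} had made a similar reduction for inverse $\sigma_k$ equations. The fact about signs of derivatives is a case of Thom's lemma from real algebraic geometry \cite[\S2.5]{BCR}. The polynomial $g$ is the restriction of the equation to equal eigenvalues. Such restrictions and their derivatives are used by Lin \cite{L} to study convexity and by Fu-Li-Zhang-Zhang \cite{FLZZ} in numerical criteria, and Murakami \cite{M} tracks signs of successive derivatives for Hessian quotient equations with Calabi symmetry. Our contribution is to recognize \eqref{stable}, with its arbitrary signs, as the hypothesis of Thom's lemma, and to replace the study of level sets by \eqref{formula}.

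The sections are arranged as follows. Section \ref{calabi} derives the ODE and checks smoothness across $E$ and $H$. Section \ref{stability} expresses stability in terms of $g$, and Section \ref{proof} completes the proof of Theorem \ref{main}. Theorem \ref{second} is proved in Section \ref{angle}, on which Theorem \ref{main} does not depend.

\section{Background and Calabi symmetry}
\label{calabi}

We blow up the origin of $\mathbb C^n\subset\mathbb P^n$ and take $H$ to be the hyperplane at infinity, so that $X\setminus(E\cup H)=\mathbb C^n\setminus\{0\}$. The classes $[H]$ and $[E]$ form a basis of $H^{1,1}(X,\mathbb R)$, and $a_1[H]-a_2[E]$ is K\"ahler exactly when $a_1>a_2>0$. Multiplying $\omega$ and $\alpha$ by the same positive constant affects neither theorem, so we may assume
\[
[\omega]=a[H]-[E],\qquad[\alpha]=p[H]-q[E],\qquad a>1,\quad p,q\in\mathbb R.
\]
Until Section \ref{angle} we assume $Z(X)\neq0$, that is, $\zeta\neq0$. We take $\hat\theta=\arg\zeta$, so that \eqref{dHYM} reads $\im(\zeta^{-1}(\omega+i\alpha)^n)=0$.

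Write $\rho=\log|z|^2$ and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Say that $v\in C^\infty(\mathbb R)$ has {\it type} $(p,q)$ if
\[
V_0(r):=v(\log r)-q\log r\qquad\text{and}\qquad V_\infty(r):=v(-\log r)+p\log r
\]
extend smoothly to $r=0$. Both $e^\rho$ near $E$ and $e^{-\rho}$ near $H$ are locally $|w|^2$ times a smooth positive function, where $w$ is a holomorphic defining function of the divisor. Thus, up to smooth terms, $v(\rho)$ equals $q\log|w|^2$ near $E$ and $-p\log|w|^2$ near $H$. It follows that $dd^cv(\rho)$ extends from $\mathbb C^n\setminus\{0\}$ to a smooth closed form on $X$. By the Poincar\'e-Lelong formula, its class is $p[H]-q[E]$.

The K\"ahler form $\omega$ has {\it Calabi symmetry} if $\omega=dd^cu(\rho)$ with $u$ of type $(a,1)$. One example is $u=\rho+(a-1)\log(1+e^\rho)$, which gives the restriction of a product of Fubini-Study metrics to $X\subset\mathbb P^{n-1}\times\mathbb P^n$. Fix any $\omega$ with Calabi symmetry, and let $U_0,U_\infty$ be the two functions associated with $u$.

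At a point $(z_1,0,\dots,0)$, the complex Hessian of any function $v(\rho)$ is
\begin{equation}
\label{hessian}
e^{-\rho}\,{\rm diag}(v'',v',\dots,v'),
\end{equation}
and by unitary invariance it is enough to compute at such points. In particular $u''>0$. The momentum coordinate $x:=u'(\rho)$ satisfies
\begin{equation}
\label{ends}
x=1+rU_0'(r)\ \text{ for }r=e^\rho,\qquad x=a-rU_\infty'(r)\ \text{ for }r=e^{-\rho},
\end{equation}
so it increases from $1$ to $a$.

\begin{lemma}
\label{reduction}
Suppose a smooth function $s:[1,a]\to\mathbb R$ satisfies
\[
s(1)=q,\qquad s(a)=p/a,\qquad x^ng(s(x))=\text{constant}.
\]
Then $[\alpha]$ contains a smooth solution of \eqref{dHYM}.
\end{lemma}

\begin{proof}
Choose $v$ with $v'(\rho)=xs(x)$, where $x=u'(\rho)$. Then
\[
V_0'(r)=\frac{xs(x)-q}{r},\qquad V_\infty'(r)=\frac{p-xs(x)}{r},
\]
with $x$ given by the corresponding formula in \eqref{ends}. Each numerator is smooth in $r\geq0$ and vanishes at $r=0$, so each quotient is smooth. Hence $v$ has type $(p,q)$, and $\alpha:=dd^cv(\rho)$ is a smooth form on $X$ in the required class.

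By \eqref{hessian}, the eigenvalues of $\omega^{-1}\alpha$ on $\mathbb C^n\setminus\{0\}$ are $v'/u'=s$, repeated $n-1$ times, and $v''/u''=s+xs'$. Therefore
\begin{align*}
\im\frac{(\omega+i\alpha)^n}{\zeta\,\omega^n}
&=\im\frac{(1+is)^{n-1}(1+is+ixs')}{\zeta}\\
&=g(s)+\frac xn\,g'(s)\,s'=\frac{\big(x^ng(s)\big)'}{nx^{n-1}}=0.
\end{align*}
By continuity the equation holds on all of $X$.
\end{proof}

\section{Stability}
\label{stability}

We now read the charges off the polynomial $g$. The divisors $E$ and $H$ are disjoint copies of $\mathbb P^{n-1}$. For $1\leq k\leq n-1$, let $E_k\subseteq E$ and $H_k\subseteq H$ be linear subspaces of dimension $k$.

\begin{lemma}
\label{charges}
We have $g(q)=a^ng(p/a)$, and for $1\leq k\leq n-1$,
\[
\im\frac{Z(E_k)}{Z(X)}=g^{(n-k)}(q),\qquad\im\frac{Z(H_k)}{Z(X)}=a^kg^{(n-k)}(p/a).
\]
\end{lemma}

\begin{proof}
The normal bundles of $E$ and $H$ are $\mathcal O(-1)$ and $\mathcal O(1)$. So the class $[\omega+i\alpha]=(a+ip)[H]-(1+iq)[E]$ restricts to $1+iq$ times the hyperplane class on $E$, and to $a+ip$ times the hyperplane class on $H$. This gives
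\[
\int_{E_k}(\omega+i\alpha)^k=(1+iq)^k,\qquad\int_{H_k}(\omega+i\alpha)^k=a^k(1+ip/a)^k,
\]
and
\begin{align*}
\zeta&=(a+ip)\int_H(\omega+i\alpha)^{n-1}-(1+iq)\int_E(\omega+i\alpha)^{n-1}\\
&=a^n(1+ip/a)^n-(1+iq)^n.
\end{align*}
Dividing by $\zeta$ and taking imaginary parts, we get $0=a^ng(p/a)-g(q)$. For the other two identities, note that by \eqref{charge} and \eqref{g}, if $\dim V=k$,
\[
\frac{Z(V)}{Z(X)}=\frac{n!}{k!}\,\frac{i^{n-k}}{\zeta}\int_V(\omega+i\alpha)^k,\qquad
g^{(n-k)}(t)=\im\left(\frac{n!}{k!}\,\frac{i^{n-k}}{\zeta}(1+it)^k\right).\qedhere
\]
\end{proof}

The only other fact we need is the following case of Thom's lemma.

\begin{lemma}
\label{thom}
Let $P$ be a real polynomial of degree at most $n$, and $I$ a compact interval, possibly a point. If each of $P',\dots,P^{(n-1)}$ has the same nonzero sign at both endpoints of $I$, then none of them vanishes on $I$.
\end{lemma}

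\begin{proof}
The constant $P^{(n)}$ does not change sign. Suppose $1\leq j\leq n-1$ and $P^{(j+1)}$ does not change sign on $I$. Then $P^{(j)}$ is monotone on $I$, so it has throughout $I$ the nonzero sign that it has at both endpoints. The lemma follows by descending induction on $j$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{proof}

Let $I$ be the closed interval with endpoints $q$ and $p/a$.

\begin{proposition}
\label{invert}
If $g'$ has no zero on $I$, then $[\alpha]$ contains a smooth solution of \eqref{dHYM}.
\end{proposition}

\begin{proof}
Choose an open interval $J\supset I$ on which $g'\neq0$. Then $g$ maps $J$ diffeomorphically onto an open interval. This interval contains $g(q)$ and $g(p/a)$, and $g(p/a)=g(q)/a^n$ by Lemma \ref{charges}. So it contains $g(q)/x^n$ for every $x\in[1,a]$, and
\[
s(x):=(g|_J)^{-1}\left(\frac{g(q)}{x^n}\right)
\]
is a smooth function on $[1,a]$. It satisfies $s(1)=q$, $s(a)=p/a$ and $x^ng(s(x))=g(q)$, so Lemma \ref{reduction} applies.
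\end{proof}

To prove Theorem \ref{main}, apply \eqref{stable} to $E_k$ and $H_k$. By Lemma \ref{charges}, the derivative $g^{(n-k)}$ has sign $\epsilon_k$ at both endpoints of $I$, for $k=1,\dots,n-1$. By Lemma \ref{thom}, $g'$ has no zero on $I$, and Proposition \ref{invert} gives the solution.\qed

\section{The lifted angle}
\label{angle}

We turn to Theorem \ref{second}. In our normalization $t_E=q$ and $t_H=p/a$.

\begin{proof}[Proof of Theorem \ref{second}]
Suppose $\zeta\neq0$ and a lift $\hat\Theta_X$ satisfies \eqref{lift}. Differentiating \eqref{g} gives
\[
g'(t)=\frac{n}{|\zeta|}\,(1+t^2)^{\frac{n-1}2}\cos\big((n-1)\arctan t-\hat\Theta_X\big).
\]
The argument of the cosine is increasing in $t$, and lies in $(-\frac\pi2,\frac\pi2)$ at both endpoints of $I$. Hence $g'>0$ on $I$, and Proposition \ref{invert} gives a solution.

Conversely, let $\alpha$ be any smooth solution, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega^{-1}\alpha$. By \eqref{dHYM}, the continuous function $\sum_j\arctan\lambda_j$ takes values in $\hat\theta+\pi\mathbb Z$, so it equals a constant $\hat\Theta_X$. Then
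\[
\zeta=e^{i\hat\Theta_X}\int_X\prod_j(1+\lambda_j^2)^{\frac12}\,\omega^n,
\]
so $\zeta\neq0$ and $\hat\Theta_X$ is a lift of its argument. For $D=E$ or $H$, the $\partial\bar\partial$-lemma gives $\alpha|_D=t_D\,\omega|_D+dd^c\psi$ with $\psi$ a smooth real function on $D$. At a maximum of $\psi$ we have $\alpha\leq t_D\,\omega$ on the tangent hyperplane to $D$, so at most one $\lambda_j$ exceeds $t_D$ there. Thus
\[
\hat\Theta_X<(n-1)\arctan t_D+\frac\pi2=\hat\Theta_D+\frac\pi2.
\]
The same argument at a minimum of $\psi$ gives $\hat\Theta_X>\hat\Theta_D-\frac\pi2$.
\end{proof}

We close by comparing the two theorems. The construction uses only that $g'\neq0$ on $I$. Condition \eqref{lift} gives this directly, while \eqref{stable} gives it by also controlling the higher derivatives, which is more than a solution requires. For instance, if $n\geq3$ and $[\alpha]=0$, then $\alpha=0$ solves \eqref{dHYM}. However, $g$ is odd, so $g''(0)=0$ and \eqref{stable} fails for $k=n-2$.

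\end{document}
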